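\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cp}[1]{\capp_p^{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}

\begin{document}

\title{An elementary approach to\\ Poincar\'e inequalities on bow-ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
A bow-tie is a metric space made of two closed parts with exactly one
common point. For doubling measures, Bj\"orn, Bj\"orn and Christensen
characterized the bow-ties that support a $(q,p)$-Poincar\'e inequality.
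Their criterion involves the capacity of the common point and, for $p>1$
and under local compactness, can be expressed by the decay of the measure
at that point. We give a short proof of the whole theorem.
The Keith--Zhong theorem, on which the decay criterion rested, is replaced
by one radial test function and a geometric series. Completions, uniform
domains and density of Lipschitz functions are not needed either.
}

\medskip
\noindent{\small\emph{Key words and phrases}:
Bow-tie, doubling measure, measure decay, metric space,
Poincar\'e inequality, variational capacity.}

\medskip
\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 46E36; Secondary: 26D10, 30L15, 31C15, 31E05.}

\section{Introduction}

Two opposite closed quadrants in the plane each support a $1$-Poincar\'e
inequality, but their union supports a $p$-Poincar\'e inequality only for
$p>2$. The loss occurs because all curves between them must pass through
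one point.

More generally, a metric space $X=(X,d)$ is a \emph{bow-tie} if it is the
union of two closed sets $X_+$ and $X_-$, each with more than one point,
whose intersection is a single point $x_0$. Completeness is not assumed.
Throughout, $1\le p,q<\infty$, and $\mu$ is the completion of a Borel
measure on $X$ which is positive and finite on balls.
We write $B_r=B(x_0,r)$ and $B_r^\pm=B_r\cap X_\pm$.
For $0<R_0\le\infty$, the decay exponent of $\mu$ at $x_0$ is
\[
 Q(X,R_0)=\inf\Bigl\{Q>0:
 \frac{\mu(B_\rho)}{\mu(B_r)}\gtrsim\Bigl(\frac{\rho}{r}\Bigr)^Q
 \text{ for } 0<\rho<r<R_0\Bigr\},
\]
and $Q(X_\pm,R_0)$ is defined in the same way using the balls $B_r^\pm$.

The purpose of this note is to give a simple proof of the following
result of Bj\"orn--Bj\"orn--Christensen~\cite[Theorem~1.1]{BBC}.

\begin{thm}\label{thm-main}
Let $\mu$ be doubling on the bow-tie $X$, and let
$R_0=\frac14\min\{\diam X_+,\diam X_-\}$.
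A $(q,p)$-Poincar\'e inequality holds on $X$ if and only if
\begin{enumerate}
\item[\textup{(i)}]
both $X_+$ and $X_-$ support a $(q,p)$-Poincar\'e inequality,
\item[\textup{(ii)}]
$d(x_+,x_0)+d(x_0,x_-)\le\La d(x_+,x_-)$ for some $\La\ge1$ and all
$x_\pm\in X_\pm$, and
\item[\textup{(iii)}]
$\cp{X_\pm}(\{x_0\},B_r^\pm)\simeq r^{-p}\mu(B_r^\pm)$ for both signs and
all $0<r<R_0$.
\end{enumerate}
When $p>1$ and $x_0$ lies in a locally compact open set, the same is true
with \textup{(iii)} replaced by
\begin{enumerate}
\item[\textup{(iii$'$)}]
$p>\max\{Q(X_+,R_0),Q(X_-,R_0)\}$.
\end{enumerate}
\end{thm}

The last part comes from applying the next result,
\cite[Theorem~1.3]{BBC}, to each half. We reprove it as well.
Here $X$ need not be a bow-tie, and $x_0$ is any point in $X$.

\begin{thm}\label{thm-cap}
Let $p>1$ and $0<R_0\le\frac14\diam X$. If $\mu$ is doubling and $X$
supports a $p$-Poincar\'e inequality, then the statements
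\begin{enumerate}
\item[\textup{(a)}] $p>Q(X,R_0)$,
\item[\textup{(b)}]
$\cp{X}(B_\rho,B_r)\gtrsim r^{-p}\mu(B_r)$ for $0<\rho<r<R_0$,
\item[\textup{(c)}]
$\cp{X}(\{x_0\},B_r)\gtrsim r^{-p}\mu(B_r)$ for $0<r<R_0$
\end{enumerate}
satisfy \textup{(c)}$\Rightarrow$\textup{(b)}$\Leftrightarrow$\textup{(a)}.
All three are equivalent if $x_0$ has a compact neighbourhood.
\end{thm}

The deepest step in \cite{BBC} is the strict inequality in
(b)$\Rightarrow$(a). To obtain it, the space is completed as in
Bj\"orn--Bj\"orn~\cite{BBnoncomp}, two copies of it are glued into a new
bow-tie, and the exponent in the resulting Poincar\'e inequality is
lowered by the theorem of Keith--Zhong~\cite{KZ}. When $X$ is unbounded
and $R_0$ is finite, one must also pass to a uniform subdomain, using
Rajala~\cite{Raj} and Bj\"orn--Shanmugalingam~\cite{BS}. The step from (b)
to (c) goes through quasicontinuity and the density of Lipschitz functions
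due to Eriksson-Bique--Soultanis~\cite{EBS}.

We use none of these results. The main observation is that (b) improves
itself for a numerical reason. Put $r_j=2^{-j}r$ and
$a_j=(r_j^p/\mu(B_{r_j}))^{1/(p-1)}$. Testing (b) with a radial function
gives
\[
 \sum_{j=k}^\infty a_j\lesssim a_k\quad\text{for all }k\ge0.
\]
Such a sequence decays geometrically, and this is (a). The argument
requires neither doubling nor a Poincar\'e inequality.

The first part of Theorem~\ref{thm-main} also becomes shorter. A single
measure estimate (Lemma~\ref{lem-half}) and a suitable auxiliary radius
remove the case distinctions in \cite{BBC} concerning the sizes of $r$,
$\diam X_+$ and $\diam X_-$. Instead of the full Maz$'$ya inequality, we
need only a bound for $|u(x_0)-u_{B_r}|$, which follows from the
$(1,p)$-Poincar\'e inequality by truncation (Lemma~\ref{lem-point}).
Beyond basic integration theory, the only results quoted without proof are
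the Arzel\`a--Ascoli and Vitali--Carath\'eodory theorems.

Several ingredients are known. The functions used to prove the necessity
of (i)--(iii), and the reduction to balls centred at $x_0$, are those of
\cite{BBC}. Bounding capacities by volume growth through radial test
functions is classical, see Holopainen--Koskela~\cite{HoKo} and the
two-sided estimates in Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLGreen}.
The fact about sequences is a familiar lemma of Bari--Stechkin
type~\cite{BaSt}. That (a) implies (b), and that (b) implies
$p\ge Q(X,R_0)$, was shown in
Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLsharp}. For the former we use the
usual telescoping argument, as in Haj\l asz--Koskela~\cite{HaKo}.
The lower semicontinuity argument leading to (c) is adapted from
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.
For glueing Ahlfors regular spaces along larger sets, see
Heinonen--Koskela~\cite[Section~6.14]{HeKo}. A treatment of the planar
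bow-tie by pencils of curves is sketched in
Esmayli--Koskela--Nguyen~\cite{EKN}.

Section~\ref{sect-prel} contains the definitions and some of their
immediate consequences. In Section~\ref{sect-bowtie} we prove
Theorem~\ref{thm-main}, using Theorem~\ref{thm-cap} for its last part.
Theorem~\ref{thm-cap} is proved, independently of Theorem~\ref{thm-main},
in Section~\ref{sect-cap}.

\section{Preliminaries}\label{sect-prel}

In this section $X$ is any metric space with a point $x_0$ and a measure
$\mu$ as above. General references are Bj\"orn--Bj\"orn~\cite{BBbook} and
Heinonen--Koskela--Shanmugalingam--Tyson~\cite{HKST}.
Balls are open, $\la B(x,r)=B(x,\la r)$, and $\mu$ is \emph{doubling} if
$\mu(2B)\lesssim\mu(B)$ for all balls $B$. The constants implicit in
$\lesssim$, $\gtrsim$ and $\simeq$ never depend on the balls, radii or
functions under consideration. Curves are compact, rectifiable and
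nonconstant, and $u_A=\fint_A u\,d\mu$ is the mean value of $u$ over $A$.

\begin{deff}
An \emph{upper gradient} of $u:X\to[-\infty,\infty]$ is a Borel function
$g:X\to[0,\infty]$ such that
\begin{equation}\label{eq-ug}
 |u(a)-u(b)|\le\int_\ga g\,ds
\end{equation}
whenever $\ga$ is a curve from $a$ to $b$. If $u(a)$ or $u(b)$ is
infinite, this means that the integral is infinite. The space
$N^{1,p}(X)$ consists of the everywhere defined $p$-integrable functions
having a $p$-integrable upper gradient. For $E\subset B_r$, let
\[
 \cp{X}(E,B_r)=\inf\int_{B_r}g^p\,d\mu,
\]
where $g$ ranges over the upper gradients of all $u\in N^{1,p}(X)$ with
$u=1$ on $E$ and $u=0$ outside $B_r$.
\end{deff}

An upper gradient of $u$ is also one of $|u|$ and of every truncation
of $u$.

\begin{lem}\label{lem-cut}
Let $u:X\to\R$ be constant on a closed set $F$. If a Borel function
$g\ge0$ satisfies \eqref{eq-ug} for the curves which meet $F$ at most at an
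endpoint, then $g\chi_{X\setm F}$ is an upper gradient of $u$.
\end{lem}

\begin{proof}
If a curve meets $F$, apply \eqref{eq-ug} to its part up to the first point
in $F$ and to its part from the last point in $F$, and add.
\end{proof}

Consequently, $\cp{X}(E,B_r)$ is the infimum of $\int_X g^p\,d\mu$ over all
\emph{test pairs} $(u,g)$. By this we mean that $u:X\to[0,1]$ is
measurable, $g\in L^p(X)$ is an upper gradient of $u$, $u=1$ on $E$, and
$u=g=0$ outside $B_r$. By Lemma~\ref{lem-cut}, the $(2/r)$-Lipschitz
function
\[
 \eta_r(x)=\min\{1,\max\{0,2-2d(x,x_0)/r\}\}
\]
has the upper gradient $(2/r)\chi_{D_r}$, where
$D_r=\{x:r/2<d(x,x_0)<r\}$. Hence
\begin{equation}\label{eq-upper}
 \cp{X}(\{x_0\},B_r)\le 2^pr^{-p}\mu(B_r),
\end{equation}
so only the lower bounds in (iii) are at issue.

\begin{deff}
The space $X$ supports a \emph{$(q,p)$-Poincar\'e inequality} with
dilation $\la\ge1$ if
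\begin{equation}\label{eq-PI}
 \biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}
 \lesssim r\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
for every ball $B=B(x,r)$ and every integrable $u$ with an upper gradient
$g$. (It is part of this requirement that balls have positive measure.)
A \emph{$p$-Poincar\'e inequality} is the case $q=1$, which follows from
any other case by H\"older's inequality.
\end{deff}

One may equally well test \eqref{eq-PI} with bounded measurable $u$, and
we shall do so. Indeed, the integrable case follows from the bounded one by
truncation and Fatou's lemma. Conversely, for bounded $u$ we can apply
\eqref{eq-PI} to $u\chi_{2\la B}$, with $g$ changed to $\infty$ outside
$\la B$.

A space supporting a Poincar\'e inequality is connected, since $0$ is an
upper gradient of $\chi_U$ when $U$ is both open and closed. In a connected
space, $d(x,\cdot\,)$ takes every value in $[0,\frac12\diam X)$. If $\mu$
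is also doubling, then
\begin{equation}\label{eq-annulus}
 \mu(B_{4r}\setm B_r)\simeq\mu(B_r)\quad\text{for }0<r<\tfrac14\diam X,
\end{equation}
because this annulus contains a ball $B(z,r)$ with $d(z,x_0)=2r$.

Finally, for $0<\mu(A)<\infty$ let
\[
 \osc(u,A)=\inf_{c\in\R}\|u-c\|_{L^q(A)}.
\]
This quantity increases with $A$, and
$\osc(u,A)\le\|u-u_A\|_{L^q(A)}\le2\osc(u,A)$.
If $u=0$ on $A_0\subset A$ and $u=1$ on $A_1\subset A$, then
\begin{equation}\label{eq-two}
 \osc(u,A)\ge\tfrac12\min\{\mu(A_0),\mu(A_1)\}^{1/q}.
\end{equation}

\section{Poincar\'e inequalities on bow-ties}\label{sect-bowtie}

For a ball $B=B(x,r)$ in $X$, put $\Phi(B)=r\mu(B)^{1/q-1/p}$. When $\mu$
is doubling, the $(q,p)$-Poincar\'e inequality on $X$ can be written as
\begin{equation}\label{eq-PI-X}
 \osc(u,B)\lesssim\Phi(B)\|g\|_{L^p(\la B)}.
\end{equation}
The first lemma shows that the same $\Phi$ serves for the two halves.

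\begin{lem}\label{lem-half}
Let $\mu$ be doubling on a bow-tie $X$ which satisfies \textup{(ii)} and
has connected halves $X_\pm$. Then
\begin{equation}\label{eq-half}
 \mu(B\cap X_\pm)\simeq\mu(B)
 \quad\text{for }B=B(x,r)\text{ with }x\in X_\pm
 \text{ and }r\le2\diam X_\pm.
\end{equation}
Moreover, $\mu$ is doubling on $X_\pm$, and the $(q,p)$-Poincar\'e
inequality on $X_\pm$ is equivalent to requiring, for the balls in
\eqref{eq-half} and all bounded measurable $u$ on $X_\pm$ with upper
gradients $g$, that
\begin{equation}\label{eq-PI-half}
 \osc(u,B\cap X_\pm)\lesssim\Phi(B)\|g\|_{L^p(\la B\cap X_\pm)}.
\end{equation}
\end{lem}

\begin{proof}
Consider $X_+$, and choose $z\in X_+$ with $d(x,z)=r/6$. Some
$y\in\{x,z\}$ satisfies $d(y,x_0)\ge r/12$. By (ii), the ball
$B'=B(y,r/(12\La))$ misses $X_-$. Thus
$B'\subset B\cap X_+\subset B\subset24\La B'$, and doubling gives
\eqref{eq-half}. It follows that $\mu(\la B\cap X_+)\simeq\mu(B)$ for each
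fixed $\la\ge1$. This gives the other two claims, since the balls in $X_+$
with radii $r\ge2\diam X_+$ all equal $X_+$.
\end{proof}

The second lemma holds in any metric space. It is a one-point version of
Maz$'$ya's inequality, cf.\ \cite[Theorem~6.21]{BBbook}. We follow the
standard cutoff argument, but truncate first so that no
$(p,p)$-Poincar\'e inequality is needed.

\begin{lem}\label{lem-point}
Let $X$ support a $p$-Poincar\'e inequality with dilation $\la$, and
suppose that $\cp{X}(\{x_0\},B_r)\ge cr^{-p}\mu(B_r)$ for some $c,r>0$.
If $u$ is bounded and measurable with an upper gradient $g$, then
\[
 |u(x_0)-u_{B_r}|\le Cr\mu(B_r)^{-1/p}\|g\|_{L^p(B_{\la r})},
\]
where $C$ depends only on $c$, $p$ and the constant in the Poincar\'e
inequality.
\end{lem}

\begin{proof}
We may normalize so that $u_{B_r}=0$ and $u(x_0)=1$, and must then bound
$I:=r\mu(B_r)^{-1/p}\|g\|_{L^p(B_{\la r})}$ from below. Let
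$w=\min\{|u|,1\}$, and let $\tilde w\ge w$ be a Borel function equal to $w$
a.e. If $\ga$ is a curve of length $l$ from $a$ to $b$, and $z$ is any
point on it, then
\[
 |(\eta_rw)(a)-(\eta_rw)(b)|
 \le|w(a)-w(z)|+|w(z)-w(b)|+\frac{2l}{r}w(z)
 \le\int_\ga g\,ds+\frac{2l}{r}\tilde w(z).
\]
Taking the infimum over $z$ shows that $g+2\tilde w/r$ is an upper gradient
of $\eta_rw$. This function is $1$ at $x_0$ and vanishes outside $B_r$.
Since $w^p\le w\le|u-u_{B_r}|$, the two assumptions give
\[
 c\le\fint_{B_r}(rg+2w)^p\,d\mu
 \lesssim I^p+\fint_{B_r}|u-u_{B_r}|\,d\mu\lesssim I^p+I.
\]
Hence $I\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Necessity.} Assume \eqref{eq-PI-X}. The sets $X_\pm\setm\{x_0\}$ are
open and disjoint, so every curve between them passes through $x_0$. Hence
$\infty\cdot\chi_{B_\eps}$ is an upper gradient of $\chi_{X_+}$ for each
$\eps>0$. Suppose that $d(x_+,x_0)>\la d(x_+,x_-)$ for some
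$x_\pm\in X_\pm$, and take $B=B(x_+,r)$ with
$d(x_+,x_-)<r<d(x_+,x_0)/\la$. Then $\la B$ misses $B_\eps$ for small
$\eps$, so $\chi_{X_+}$ is a.e.\ constant in $B$ by \eqref{eq-PI-X}. This
is impossible, as $B$ meets both of the open sets $X_\pm\setm\{x_0\}$.
By symmetry, (ii) follows with $\La=2\la$.

Let $\pi:X\to X_+$ fix the points of $X_+$ and send $X_-$ to $x_0$. As
$\pi$ is continuous and $X$ is connected, $X_+$ is connected. The same
holds for $X_-$, so Lemma~\ref{lem-half} applies. It is enough to prove (i)
and (iii) for $X_+$.

Let $u$ be bounded and measurable on $X_+$, with an upper gradient $g$. By
Lemma~\ref{lem-cut} with $F=X_-$, the zero extension of $g$ is an upper
gradient of $u\circ\pi$ on $X$. For balls $B$ centred in $X_+$ we therefore
have
\begin{equation}\label{eq-restrict}
 \osc(u,B\cap X_+)\le\osc(u\circ\pi,B)
 \lesssim\Phi(B)\|g\|_{L^p(\la B\cap X_+)},
\end{equation}
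which proves (i).

Now let $r<R_0$ and let $(u,g)$ be a test pair for
$\cp{X_+}(\{x_0\},B_r^+)$. Then $u\circ\pi$ is $1$ on $B_r^-$ and $0$ on
$B_{4r}^+\setm B_r^+$. Both sets have measure comparable to $\mu(B_r)$, by
\eqref{eq-half} and by \eqref{eq-annulus} in $X_+$. So \eqref{eq-two} and
\eqref{eq-restrict} give
\[
 \mu(B_r)^{1/q}\lesssim\osc(u\circ\pi,B_{4r})
 \lesssim r\mu(B_r)^{1/q-1/p}\|g\|_{L^p(X_+)}.
\]
Thus $\int_{X_+}g^p\,d\mu\gtrsim r^{-p}\mu(B_r^+)$, which together with
\eqref{eq-upper} proves (iii).

\medskip
\emph{Sufficiency.} Assume (i)--(iii). The halves are connected by (i), so
\eqref{eq-half} and \eqref{eq-PI-half} hold, with a common dilation $\la$.
Label the halves so that $\diam X_+\le\diam X_-$, and let $u$ be bounded
and measurable on $X$, with an upper gradient $g$.

We first prove \eqref{eq-PI-X} for $B=B_r$. We may assume that
$r\le2\diam X_-$, since $B_r=X$ for all $r\ge2\diam X_-$. Put
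\[
 t=\min\{r,2\diam X_+\}\quad\text{and}\quad s=t/9<R_0.
\]
Then $B_r^+=B_t^+$, and hence by \eqref{eq-half} and doubling,
\begin{equation}\label{eq-same}
 \mu(B_r^+)\simeq\mu(B_t)\simeq\mu(B_s)\simeq\mu(B_s^\pm).
\end{equation}
The function $\eta_s$ is $1$ on $B_{s/2}^-$ and $0$ on
$B_{4s}^-\setm B_s^-\subset B_r^-$. By \eqref{eq-annulus}, \eqref{eq-two}
and \eqref{eq-PI-half}, all applied in $X_-$,
\[
 \mu(B_s)^{1/q}\lesssim\osc(\eta_s,B_r^-)
 \lesssim\Phi(B_r)s^{-1}\mu(B_s)^{1/p}.
\]
In other words (cf.\ \cite[Proposition~4.20]{BBbook}),
\begin{equation}\label{eq-Phi}
 \Phi(B_t)\simeq\Phi(B_s)\lesssim\Phi(B_r).
\end{equation}

Let $c_\pm=u_{B_r^\pm}$ and $N=\Phi(B_r)\|g\|_{L^p(B_{\la r})}$. Apply
\eqref{eq-PI-half} to $B_r$ in $X_-$ and to $B_t$ in $X_+$. In view of
\eqref{eq-Phi}, this yields
\[
 \|u-c_\pm\|_{L^q(B_r^\pm)}\lesssim N.
\]
By (iii), Lemma~\ref{lem-point} applies in each half at the radius $s$.
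Together with H\"older's inequality, \eqref{eq-same} and \eqref{eq-Phi}, it
gives
\begin{align*}
 \mu(B_s^\pm)^{1/q}|c_\pm-u(x_0)|
 &\le\|u-c_\pm\|_{L^q(B_s^\pm)}+\mu(B_s^\pm)^{1/q}|u_{B_s^\pm}-u(x_0)|\\
 &\lesssim N+\Phi(B_s)\|g\|_{L^p(B_{\la s})}\lesssim N.
\end{align*}
Using \eqref{eq-same} once more, we conclude that
\[
 \osc(u,B_r)\le\|u-c_-\|_{L^q(B_r^-)}+\|u-c_+\|_{L^q(B_r^+)}
 +\mu(B_r^+)^{1/q}|c_+-c_-|\lesssim N.
\]

Next let $B=B(x,r)$ be arbitrary, with $x\in X_\pm$. If
$d(x,x_0)\ge\La r$, then $B\subset X_\pm$ by (ii), and $r\le\diam X_\pm$,
so \eqref{eq-PI-half} gives \eqref{eq-PI-X}. Otherwise
$B\subset B_{2\La r}\subset B_{2\la\La r}\subset3\la\La B$, and so
\[
 \osc(u,B)\le\osc(u,B_{2\La r})\lesssim\Phi(B)\|g\|_{L^p(3\la\La B)}.
\]
Hence $X$ supports a $(q,p)$-Poincar\'e inequality with dilation $3\la\La$.

\medskip
\emph{The last part.} Under (i) and (ii), each half supports a
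$p$-Poincar\'e inequality, and $\mu$ is doubling on it by
Lemma~\ref{lem-half}. Since $X_\pm$ is closed, a compact neighbourhood of
$x_0$ in $X$ restricts to one in $X_\pm$. Theorem~\ref{thm-cap} and
\eqref{eq-upper}, applied to $X_\pm$, now show that (iii) and (iii$'$) are
equivalent.
\end{proof}

\section{The measure decay condition and Theorem~\ref{thm-cap}}
\label{sect-cap}

We return to a general metric space $X$. From the previous section we use
only Lemma~\ref{lem-point}. We also need the Vitali--Carath\'eodory
theorem in the following form, see \cite[Section~4.2]{HKST}: every
$p$-integrable $g:X\to[0,\infty]$ has lower semicontinuous pointwise
majorants arbitrarily close to it in $L^p(X)$.

\begin{proof}[Proof of Theorem~\ref{thm-cap}]
Throughout the proof, $0<r<R_0$ and $r_j=2^{-j}r$.

(c)$\Rightarrow$(b)
This holds because $x_0\in B_\rho$.

(b)$\Rightarrow$(a)
Define $a_j>0$ by $a_j^{1-p}=r_j^{-p}\mu(B_{r_j})$. For $0\le k\le m$, let
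\[
 S=\sum_{j=k}^m a_j,\qquad
 u=\frac1S\sum_{j=k}^m a_j\eta_{r_j},\qquad
 g=\frac2S\sum_{j=k}^m\frac{a_j}{r_j}\chi_{D_{r_j}}.
\]
Then $(u,g)$ is a test pair for $\cp{X}(B_{r_{m+1}},B_{r_k})$. As the
annuli $D_{r_j}$ are disjoint, (b) gives
\[
 a_k^{1-p}\lesssim\int_X g^p\,d\mu
 \le\frac{2^p}{S^p}\sum_{j=k}^m a_j^pa_j^{1-p}=2^pS^{1-p}.
\]
Letting $m\to\infty$, we obtain $S_k:=\sum_{j=k}^\infty a_j\le Ma_k$, with
$M\ge2$ independent of $k$ and $r$. Write $1-1/M=2^{-\delta}$, so that
$0<\delta\le1$. Then
\[
 S_{k+1}=S_k-a_k\le2^{-\delta}S_k,
 \quad\text{and hence}\quad
 a_k\le S_k\le2^{-k\delta}Ma_0.
\]
With $Q=p-\delta(p-1)\in[1,p)$, this means that
\[
 \frac{\mu(B_{r_k})}{\mu(B_r)}
 =2^{-kp}\Bigl(\frac{a_0}{a_k}\Bigr)^{p-1}\ge M^{1-p}2^{-kQ}.
\]
Given $0<\rho<r$, we choose $k$ with $r_k\le\rho<2r_k$ and get
$\mu(B_\rho)/\mu(B_r)\gtrsim(\rho/r)^Q$. Thus $Q(X,R_0)\le Q<p$.

(a)$\Rightarrow$(b)
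Let $\psi(\rho)=\rho\mu(B_\rho)^{-1/p}$. By (a), there is $Q<p$ such that
\begin{equation}\label{eq-psi}
 \psi(r_j)\lesssim2^{-j(1-Q/p)}\psi(r)\quad\text{for }j\ge-2,
\end{equation}
the cases $j\le0$ being trivial. Let $v$ be a bounded measurable function
vanishing outside $B_r$, with an upper gradient $h$. By
Lemma~\ref{lem-cut}, also $h\chi_{B_r}$ is an upper gradient of $v$.
Since $v=0$ on $B_{4r}\setm B_r$, \eqref{eq-annulus} shows that
$|v_{B_{4r}}|\lesssim\fint_{B_{4r}}|v-v_{B_{4r}}|\,d\mu$. Doubling, the
Poincar\'e inequality and \eqref{eq-psi} therefore give, for all $k\ge0$,
\begin{align}
 |v_{B_{r_k}}|
 &\le|v_{B_{4r}}|+\sum_{j=-2}^{k-1}|v_{B_{r_{j+1}}}-v_{B_{r_j}}|
 \lesssim\sum_{j=-2}^\infty\fint_{B_{r_j}}|v-v_{B_{r_j}}|\,d\mu\nonumber\\
 &\lesssim\sum_{j=-2}^\infty\psi(r_j)\|h\|_{L^p(B_r)}
 \lesssim\psi(r)\|h\|_{L^p(B_r)}.\nonumber
\end{align}
In particular,
\begin{equation}\label{eq-key}
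 \int_{B_r}h^p\,d\mu\gtrsim r^{-p}\mu(B_r)
 \quad\text{whenever }\lim_{k\to\infty}v_{B_{r_k}}=1.
\end{equation}
This applies to every test pair $(v,h)$ for $\cp{X}(B_\rho,B_r)$, and (b)
follows.

(a)$\Rightarrow$(c), when $x_0$ has a compact neighbourhood.
Let $(u,g)$ be a test pair for $\cp{X}(\{x_0\},B_r)$. Suppose first that
$r$ is so small that $\overline{B_r}$ is compact. Using the
Vitali--Carath\'eodory theorem and adding a small constant, we find a lower
semicontinuous $h\ge g$ with $\inf_X h>0$ and with $\int_{B_r}h^p\,d\mu$
as close to $\int_{B_r}g^p\,d\mu$ as we wish. Let $v=0$ outside $B_r$, and
\[
 v(x)=\min\biggl\{1,\inf_\ga\int_\ga h\,ds\biggr\}\quad\text{for }x\in B_r,
\]
where $\ga$ ranges over the curves from $x$ to $X\setm B_r$. Concatenation
of curves shows that $h$ is an upper gradient of $v$. Moreover $v(x_0)=1$,
because $h$ is an upper gradient of $u$.

We claim that $v$ is lower semicontinuous. It suffices to show that
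$v(x)\le\tau$ whenever $x_i\to x$ in $B_r$ and $v(x_i)<\tau<1$ for all $i$.
Choose curves $\ga_i$ from $x_i$ to $X\setm B_r$ with
$\int_{\ga_i}h\,ds<\tau$. Stop them when they first leave $B_r$, and
parametrize them on $[0,1]$ with constant speeds $l_i$. They lie in
$\overline{B_r}$, and $l_i\le1/\inf_X h$. By the Arzel\`a--Ascoli theorem
we may assume that $l_i\to l$ and that $\ga_i$ converges uniformly to an
$l$-Lipschitz curve $\ga$ from $x$ to $X\setm B_r$. The lower
semicontinuity of $h$ and Fatou's lemma now give
\[
 v(x)\le\int_\ga h\,ds\le l\int_0^1h(\ga(t))\,dt
 \le\liminf_{i\to\infty}l_i\int_0^1h(\ga_i(t))\,dt\le\tau,
\]
as claimed.

So $v$ is measurable, and $v_{B_{r_k}}\to1$ since $v\le1=v(x_0)$.
By \eqref{eq-key} and the choice of $h$, we get
$\int_{B_r}g^p\,d\mu\gtrsim r^{-p}\mu(B_r)$. This proves the estimate in
(c) for all small radii.

Finally, let $r<R_0$ be arbitrary. We now know that Lemma~\ref{lem-point}
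applies at the radii $r_k$ for all large $k$, with the same $c$. Hence, by
\eqref{eq-psi},
\[
 |1-u_{B_{r_k}}|\lesssim\psi(r_k)\|g\|_{L^p(X)}\to0
 \quad\text{as }k\to\infty.
\]
Thus \eqref{eq-key} applies to the pair $(u,g)$ itself, and (c) follows.
\end{proof}

\end{document}
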